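# Ground-State Transfer of Ultracold $^{39}$K$^{133}$Cs Molecules with Cavity Ring-Down Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that the free decay of an optical cavity can carry molecules to their rovibrational ground state far more efficiently than the laser that filled it. For the model and parameters of the recent $^{39}$K$^{133}$Cs experiment, which reached 71%, and with its dephasing attributed to the Stokes laser, we prove an efficiency above 96.5% at unchanged laser power. No direct modulation of the same lasers can reach 93.4%. In general, the error changes from the square root of the laser linewidth to its first power, up to a double logarithm. We also prove that no passive optical network of bounded size can improve on the first power.

---

Ultracold polar molecules offer long-range interactions and long-lived internal states for quantum simulation and computation [1]. The densest samples are assembled from atoms and then brought to the rovibrational ground state by Stimulated Raman Adiabatic Passage (STIRAP) [2,3]. The error of this step limits both the size of the samples and the fidelity of their detection.

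A fast transfer populates the decaying intermediate state, while a slow one is exposed to laser phase noise [4,5]. Balancing the two leaves an error proportional to the square root of the dephasing rate [4], and optimized pulses have been found to change only the prefactor [6] (see also [7]). Fast noise outside the laser line [8] can be removed by filter cavities [9,10] or by active feedforward, which has given an efficiency of 98.7(1)% in RbCs [11]. To our knowledge, it has remained open how small the error can be made with lasers of a given power and linewidth when their phase is never measured.

This question matters most for weak transitions, such as those of KCs. Zamarski *et al.* [12] have produced ground-state $^{39}$K$^{133}$Cs with a one-way efficiency of 71%. Their intermediate state has a linewidth $\Gamma=2\pi\times80$ kHz, their peak pump and Stokes Rabi frequencies are $P=2\pi\times342$ kHz and $S=2\pi\times307$ kHz, and their fitted dephasing rate is $\gamma=2\pi\times6.3$ kHz. We use these central values throughout.

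In this Letter, we propose to store the Stokes light in a cavity, switch the laser off, and drive the transfer with the ring-down. We prove that this lowers the KCs error below 3.5%, and that its scaling with the linewidth is nearly the best that passive optics allow. All results are analytical, and their derivations are given in the Supplemental Material [13].

We consider the Feshbach state $|i\rangle$, the excited state $|e\rangle$ and the ground state $|g\rangle$. With $\hbar=1$, the resonant dynamics are

$$
\dot\psi=-\tfrac i2\big(p\,|e\rangle\langle i|+s\,|e\rangle\langle g|+\mathrm{h.c.}\big)\psi-\tfrac\Gamma2|e\rangle\langle e|\psi,\qquad \psi(0)=|i\rangle, \tag{1}
$$

where $p(t)$ and $s(t)$ are the Rabi frequencies at the molecule. The efficiency is $\eta=\langle|c|^2\rangle$, where $c$ is the final amplitude of $|g\rangle$ and the brackets denote the noise average. The Stokes laser emits $Se^{i\phi(t)}$, and $\phi$ is a stationary Brownian motion on the circle with variance $\gamma$ per unit time. If this beam is only modulated, averaging over $\phi$ gives exactly the master equation of Ref. [12]. The relevant dimensionless parameter is

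$$
x=\Gamma\gamma/S^2,
$$

which equals $5.35\times10^{-3}$ for KCs.

We first determine what pulse shaping alone can do. For any modulation with $|s|\le S$, any detunings and any pump power, the loss of purity implies [13]

$$
\eta\,(1-\eta^2)\ \ge\ \pi\sqrt{x/2}\;(2\eta^2-1). \tag{2}
$$

This is a nonperturbative form of the square-root law. For KCs it gives $\eta<93.4\%$.

To get past this limit, we reflect the Stokes beam from a resonant, lossless, one-sided cavity with field decay rate $\kappa$. Until the pump is turned on, the reflected light has no effect on $|i\rangle$. At $t=0$ a shutter in front of the cavity closes, and the molecules then see

$$
s(t)=2Sz\,e^{-\kappa t},\qquad z=\kappa\int_{-\infty}^0e^{\kappa t'+i\phi(t')}dt'. \tag{3}
$$

The phase of this pulse is constant. All that remains of the laser noise is a shot-to-shot variation of the stored energy, $u=|z|^2\le1$, which STIRAP tolerates well.

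The insensitivity of a ring-down to the laser is familiar from spectroscopy [14], and the factor of two in Eq. (3) is used in microwave pulse compressors [15]. Cavity transients have also been used to drive spins [16]. Our contribution is their use against STIRAP dephasing, together with the bounds that follow.

Consider real pulses whose mixing angle $\theta=\arctan(p/s)$ runs from $0$ to $\pi/2$ in a time $T\le\infty$. With $b=2\dot\theta/\sqrt{p^2+s^2}$, the error obeys [13]

$$
1-|c|^2\ \le\ 2b(0)^2+2b(T)^2+\int_0^T\Big(\Gamma b^2+\frac{4\dot b^2}{\Gamma}\Big)dt. \tag{4}
$$

The term $\Gamma b^2$ is the usual nonadiabatic loss [3]. The inequality itself requires no adiabatic approximation, so it also covers shots in which the cavity is nearly empty.

For KCs we choose $\kappa=\gamma$, corresponding to a cavity linewidth of 12.6 kHz, and the pump ramp

$$
p(t)=P\,(1-e^{-\kappa t}). \tag{5}
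$$

The right-hand side of Eq. (4) is then a polynomial in $u^{-1/2}$, and the moments of $u$ follow from an exact recursion. Together they give $1-\eta<3.5\%$ for a sequence of 0.3 ms (Table I). The gain does not come from the higher peak of the ring-down. Even with a direct Stokes amplitude of $2S$, Eq. (2) requires $\eta<96.4\%$.

**TABLE I.** One-way efficiency for $^{39}$K$^{133}$Cs. The last column has both Rabi frequencies increased by a factor of 3.4, which keeps them below those of Ref. [11]. The bounds refer to the model of Eq. (1).

| Method | $P$, $S$ of Ref. [12] | $3.4P$, $3.4S$ |
|---|---|---|
| Measured [12] | 71% | – |
| Any direct modulation, Eq. (2) | < 93.4% | < 97.8% |
| Ring-down, Eqs. (3) and (5) | > 96.5% | > 98.9% |

The advantage grows as the laser line narrows. Let $\gamma\to0$ at fixed $\Gamma$, $P$ and $S$, and allow the pump phase to diffuse independently at any rate up to $\gamma$. With one cavity and one modulator in each beam, ring-down pulses achieve [13]

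$$
1-\eta\ \le\ C\,x\,\ln\ln(1/x), \tag{6}
$$

where $C$ depends only on $P/S$. These pulses never exceed the Rabi frequencies of the direct beams. The double logarithm is the cost of making nearly empty cavities sufficiently rare.

Could a more elaborate arrangement of cavities, delay lines and modulators do much better? Any such network gives $s=S\,K e^{i\phi}$, where $K$ is a linear operator that may depend on time but not on the noise. Suppose that $|Kf|\le K_+|f|$ pointwise, for a positivity-preserving operator $K_+$ of norm $M$ on $L^2$. Then, for every pump field and every duration [13],

$$
1-\eta\ \ge\ \frac{x}{x+93M^2}. \tag{7}
$$

Modulators and delays have $M\le1$, and a single-mode cavity has $M\le3$, whatever their settings. These values multiply in series and at most add in parallel, so $M$ is bounded for any fixed layout of such elements. Equations (6) and (7) therefore fix the optimal error of passive optics to within the double logarithm. Up to that factor, it is inversely proportional to the number of photons emitted in one coherence time, the laser coherence of Ref. [17]. Feedforward [11] measures the phase and is not subject to Eq. (7).

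The numbers in Table I rest on an assumption that must be tested. Reference [12] measures an effective dephasing rate and does not identify its origin, whereas we assign it to the Stokes laser. Pump noise requires a second cavity, as in Eq. (6). White dephasing at a rate $\gamma_r$ from other sources is not removed, and to first order it adds about $0.3\,\gamma_r/\kappa$ to the error. We also neglect light shifts, molecular motion, and the loss and length noise of the cavity, and we treat only the forward transfer. On the other hand, Eqs. (3) and (4) hold for any Stokes noise spectrum, including servo bumps, which enters only through the distribution of $u$.

In conclusion, a cavity and a shutter turn laser phase noise into a fluctuation of pulse energy, and thereby overcome the square-root limit on the STIRAP error. For $^{39}$K$^{133}$Cs, the guaranteed error in our model is more than eight times smaller than the measured one, and it lies below that of every directly modulated pulse. We do not know whether the double logarithm in Eq. (6) or the dependence on $M$ in Eq. (7) can be removed. Comparing the dark-state lifetime under direct and ring-down illumination would show how much of the KCs dephasing this method can eliminate.

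---

## Supplemental Material

### Limit of direct modulation

In the frame that follows the Stokes phase, the averaged three-level density matrix obeys

$$
\dot\rho=-i[H,\rho]-\tfrac\Gamma2\{\Pi_e,\rho\}+\gamma\big(\Pi_g\rho\Pi_g-\tfrac12\{\Pi_g,\rho\}\big).
$$

Here $\Pi_e$ and $\Pi_g$ project onto $|e\rangle$ and $|g\rangle$. We use only that $H$ is Hermitian, $H_{ig}=0$ and $|H_{eg}|\le S/2$. Define

$$
n=\rho_{gg},\quad m=(\rho^2)_{gg},\quad m_e=(\rho^2)_{ee},\quad d=\tfrac12(1-\mathrm{Tr}\rho^2).
$$

The master equation gives $\dot d=\Gamma m_e+\gamma(m-n^2)$. The dissipative terms cannot increase $m$, so the Cauchy–Schwarz inequality gives $\dot m\le S|(\rho^2)_{eg}|\le S\sqrt{m_em}$. For $m>0$ it follows that

$$
\dot d\ \ge\ 2\sqrt{\Gamma\gamma\,m_e(m-n^2)}\ \ge\ 2\sqrt x\,\sqrt{\frac{m-n^2}{m}}\;\max(\dot m,0).
$$

The $\{i,e\}$ block of $\rho$ has trace at most $1-n$. Hence $\mathrm{Tr}\rho^2\le n^2+2(m-n^2)+(1-n)^2$, which is equivalent to $n\le m+d$. Since $d$ is nondecreasing and finally $\mathrm{Tr}\rho^2\ge\eta^2$, we have $d\le d_0=(1-\eta^2)/2$ at all times.

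Equation (2) is trivial for $\eta^2\le1/2$. Otherwise set $m_0=\eta^2/2$ and $r^2=(2\eta^2-1)/4$, so that

$$
m-n^2\ \ge\ m-(m+d_0)^2=r^2-(m-m_0)^2 .
$$

Because $r\le m_0$, and $m$ starts at zero and ends at or above $\eta^2=2m_0$, it crosses the whole interval $|m-m_0|\le r$. Jensen's inequality for $m^{-1/2}$ now yields

$$
d_0\ \ge\ 2\sqrt x\int_{m_0-r}^{m_0+r}\frac{\sqrt{r^2-(m-m_0)^2}}{\sqrt m}\,dm\ \ge\ \frac{\pi\sqrt x\,r^2}{\sqrt{m_0}},
$$

which is Eq. (2).

The ratio $\eta(1-\eta^2)/(2\eta^2-1)$ decreases with $\eta$. At $\eta=0.934$, $0.964$ and $0.978$ it equals $0.1601$, $0.0794$ and $0.0466$. These lie below the values $0.1624$, $0.0812$ and $0.0478$ of $\pi\sqrt{x/2}$ for Stokes amplitudes $S$, $2S$ and $3.4S$, which gives the quoted limits.

### Dark-state error

Let $U(T,t)$ be the propagator of Eq. (1), and let $\chi(t)=U(T,t)^\dagger|g\rangle$. Then $\langle\chi(0)|i\rangle=c$. The norms of $\psi$ and $\chi$ never exceed one and change only through $|e\rangle$, so

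$$
\Gamma\int_0^T|\psi_e|^2dt\le1-|c|^2,\qquad |\chi_e(0)|^2+\Gamma\int_0^T|\chi_e|^2dt\le1-|c|^2. \tag{S1}
$$

For real pulses, we take the dark state with its first nonadiabatic correction,

$$
\psi_0=\cos\theta\,|i\rangle-ib\,|e\rangle-\sin\theta\,|g\rangle .
$$

It satisfies the $i$ and $g$ components of Eq. (1) exactly and leaves the residual $-i(\dot b+\Gamma b/2)|e\rangle$. Integrating the derivative of $\langle\chi|\psi_0\rangle$ gives

$$
1+c=i\chi_e^*(0)\,b(0)+i\int_0^T\chi_e^*\,(\dot b+\Gamma b/2)\,dt .
$$

By Eq. (S1) and the Cauchy–Schwarz inequality,

$$
(1-|c|)^2\le(1-|c|^2)R,\qquad R=b(0)^2+\frac1\Gamma\int_0^T(\dot b+\Gamma b/2)^2dt .
$$

Thus $1-|c|^2\le(1+|c|)^2R\le4R$. Expanding the square in $R$ gives Eq. (4). The case $T=\infty$ follows by taking the limit.

### Stored-energy statistics

The cavity amplitude $a$ obeys $\dot a=-\kappa a+\sqrt{2\kappa}\,E_{\rm in}$, and the output is $\sqrt{2\kappa}\,a-E_{\rm in}$. Setting $E_{\rm in}=Se^{i\phi}$ for $t<0$ and zero afterwards gives Eq. (3). The constant phase of $z$ is absorbed into $|g\rangle$.

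The variable $z$ is an imaginary exponential functional of Brownian motion, whose moments are known to obey recursions [18]. We derive the one we need. During loading, let $Z$ be the normalized cavity field in the frame of the laser, so that $Z(0)=ze^{-i\phi(0)}$. Its Itô equation is

$$
dZ=\kappa(1-Z)\,dt-\tfrac\gamma2Z\,dt-iZ\,d\phi .
$$

For $\kappa=\gamma$, the variables $X=1-\mathrm{Re}\,Z$ and $v=1-|Z|^2$ have the generator

$$
\kappa\Big[2(X-v)\,\partial_v+\tfrac12(1-3X)\,\partial_X+\tfrac12(2X-X^2-v)\,\partial_X^2\Big].
$$

The stationary moments $A_{j,k}=\langle X^jv^k\rangle$ therefore satisfy

$$
(j^2+2j+4k)A_{j,k}=4kA_{j+1,k-1}+j(2j-1)A_{j-1,k}-j(j-1)A_{j-2,k+1},
$$

with $A_{0,0}=1$. For each total degree $j+k$, this is solved in order of decreasing $j$. The moments of $v=1-u$ are listed in Table SI.

**TABLE SI.** Moments of $v$, and Taylor coefficients $F_n$ of Eq. (S3) in powers of $v$. Decimal entries are rounded up.

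| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\langle v^n\rangle$ | 1 | 1/3 | 1/7 | .0742 | .0442 | .0291 | .0205 | .0152 | .0118 | .0094 | .0077 |
| $10^3F_n$ | 16.35 | 10.30 | 10.54 | 11.04 | 11.60 | 12.19 | 12.78 | 13.36 | 13.95 | 14.53 | – |

### KCs transfer efficiency

Set $\beta=P/(2S\sqrt u)$ and $D=\sin\theta+\beta\cos\theta$. For the pulses of Eqs. (3) and (5),

$$
\sqrt{p^2+s^2}=\frac PD,\qquad \dot\theta=\kappa D\cos\theta,\qquad b=\frac{2\kappa}{P}D^2\cos\theta .
$$

Changing the integration variable to $\theta$ turns Eq. (4) into

$$
1-|c|^2\le\frac{4\Gamma\kappa}{P^2}\Big[J_0+\frac{2\kappa}{\Gamma}\beta^4+\frac{4\kappa^2}{\Gamma^2}J_1\Big], \tag{S2}
$$

where

$$
J_0=\int_0^{\pi/2}D^3\cos\theta\,d\theta=\frac14+\frac{3\pi}{16}\beta+\frac34\beta^2+\frac{3\pi}{16}\beta^3
$$

and

$$
\begin{aligned}
J_1&=\int_0^{\pi/2}D^3\cos\theta\,\big(2\cos^2\theta-\sin^2\theta-3\beta\sin\theta\cos\theta\big)^2d\theta\\
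&=\frac18+\frac{33\pi}{256}\beta+\frac34\beta^2+\frac{39\pi}{128}\beta^3-\frac18\beta^4+\frac{45\pi}{256}\beta^5 .
\end{aligned}
$$

Inserting the KCs parameters and rounding up, we find $1-|c|^2\le F$ with

$$
10^3F=4.37+\frac{5.76}{u^{1/2}}+\frac{4.12}{u}+\frac{1.83}{u^{3/2}}+\frac{0.257}{u^2}+\frac{0.0127}{u^{5/2}} . \tag{S3}
$$

The expansion $F=\sum_nF_nv^n$ has positive coefficients. If $F\le1$ at some $v=v_*$, then

$$
\min(1,F)\le\sum_{n=0}^9F_nv^n+(v/v_*)^{10}.
$$

Indeed, for $v\le v_*$ the omitted terms sum to at most $(v/v_*)^{10}$, and for $v>v_*$ the last term exceeds one. Since $F<0.90$ at $v_*=0.97$, Table SI gives

$$
1-\eta<0.0238+0.0105=0.0343 .
$$

The pulses can be stopped at $t_f=12/\kappa=0.30$ ms. By Eq. (S1), the subsequent change of $c$ is at most

$$
\tfrac12\int_{t_f}^\infty|s\psi_e|\,dt\le \frac{Se^{-12}}{\sqrt{2\kappa\Gamma}}<6\times10^{-5},
$$

so the error stays below 0.035.

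Multiplying $P$ and $S$ by 3.4 leaves $\beta$ unchanged and divides $F$ by 11.56. We may then take $v_*=0.99$, where the unscaled $F$ is below 6.2. This gives $1-\eta<0.0021+0.0086$ for the complete pulses, in agreement with the last column of Table I.

The estimate for additional dephasing quoted in the main text is the first-order expression $\gamma_r\int\sin^2\theta\cos^2\theta\,dt$ at $u=\langle u\rangle$. It is not used in any bound.

### Narrow-linewidth limit

In this section, $C$ denotes constants that depend at most on $P/S$. Let $L=\ln(1/x)$, and give both cavities the decay rate $\kappa=44\gamma\ln L$. For small $\gamma$ we have $\kappa\le\Gamma$.

We first bound the error of a single shot. Let $u_p$ and $u_S$ be the two normalized stored energies, let $u$ be the smaller one, and let $\Omega_0=\min(P,S)$. The modulators transmit only for $0<\tau=\kappa t<1$, and they attenuate the ring-downs to

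$$
p=\Omega_0\sqrt{u_p}\,e^{-1/\tau},\qquad s=\Omega_0\sqrt{u_S}\,e^{-1/(1-\tau)} .
$$

Both envelopes lie below $e^{-\tau}$, so no gain is needed. Put

$$
y=\ln\frac ps=\frac1{1-\tau}-\frac1\tau+\lambda,\qquad \lambda=\frac12\ln\frac{u_p}{u_S},\qquad |\lambda|\le\frac12\ln\frac1u .
$$

Then

$$
\dot y=\kappa\big[\tau^{-2}+(1-\tau)^{-2}\big]\le\kappa\big[8+2(y-\lambda)^2\big].
$$

Using $\sin\theta\cos\theta\le e^{-|y|}$ and $\max(p,s)\ge e^{-2}\Omega_0\sqrt u$, we get

$$
b=\frac{2\dot y\,ps}{(p^2+s^2)^{3/2}}\le\frac{2e^2\,\dot y\,e^{-|y|}}{\Omega_0\sqrt u}.
$$

In particular, $b$ vanishes at both ends. The logarithmic derivatives of $\dot y$, $ps$ and $\sqrt{p^2+s^2}$ are each at most $\dot y$ in modulus, so $|\dot b|\le5\dot y\,b$. Evaluating Eq. (4) with $dt=dy/\dot y$ and $\kappa\le\Gamma$ gives

$$
1-|c|^2\le C\,x\,\frac\kappa\gamma\,\frac{[1+\ln(1/u)]^6}{u}. \tag{S4}
$$

We next show that nearly empty cavities are rare. Up to a phase, each stored amplitude is

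$$
z=\int_0^\infty e^{-r+iB_r}dr,
$$

where $B$ is a Brownian motion from zero with variance $\sigma^2r$ and $\sigma^2\le\gamma/\kappa$. If $\sigma=0$, then $z=1$. Otherwise we use the standard bound $\Pr(\max_{r\le r_0}|B_r|\ge\alpha)\le2e^{-\alpha^2/(2\sigma^2r_0)}$.

Divide $[0,2]$ into $N=\lceil400L\rceil$ cells of length $h=2/N$. Let $\mathcal G$ be the event that, in every cell, $B$ stays within $0.1$ of its value at the left end. For small $x$, this fails with probability at most $2Ne^{-N/(400\sigma^2)}\le x$.

If $|B|\le1.2$ throughout $[0,2]$, then $\mathrm{Re}\,z\ge(1-e^{-2})\cos1.2-e^{-2}>0.1$. Hence, on $\mathcal G$, the condition $|z|\le0.1$ requires a first cell $j\ge1$ whose left end has $|B_{jh}|\ge1$, and then $|B_{jh}|\le1.1$. The index $j$ is determined by the grid values of $B$, and it exists with probability at most $2e^{-1/(4\sigma^2)}$.

Given the grid values, the Brownian bridge in cell $k$ is $\xi_k\Lambda_k$ plus an independent remainder. Here $\Lambda_k$ is the tent function of unit height, and the $\xi_k$ are independent Gaussians of variance $\sigma^2h/4$. We freeze everything except $\xi_0$ and $\xi_j$. The event $\mathcal G$ confines this pair to a rectangle, on which

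$$
\frac{\partial z}{\partial\xi_k}=i\int e^{-r}\Lambda_k(r)\,e^{iB_r}dr,\qquad k=0,j .
$$

Each derivative lies in a cone of half-angle $0.1$ about the direction $ie^{iB_{kh}}$, and its component along that direction is at least $\tfrac12e^{-2}h\cos0.1$. The same holds for averages of these derivatives, and the angle between vectors in the two cones lies between $0.8$ and $1.3$. It follows that $|\Delta z|\ge h|\Delta\xi|/C$ for any two points of the rectangle.

For $\epsilon\le0.01$, the subset of the rectangle with $|z|^2\le\epsilon$ therefore has area at most $C\epsilon/h^2$. The joint density of $\xi_0$ and $\xi_j$ is at most $2/(\pi\sigma^2h)$, so

$$
\Pr(\mathcal G,\ |z|^2\le\epsilon)\le C\epsilon\,N^3\sigma^{-2}e^{-1/(4\sigma^2)}\le C\epsilon\,L^{-7}. \tag{S5}
$$

The last step uses $\sigma^{-2}\ge44\ln L$.

We can now average Eq. (S4) over three groups of shots.

1. Shots in which $\mathcal G$ fails for either laser, or $u\le x$, have total probability at most $Cx$.
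2. Shots with $u>0.01$ contribute at most $Cx\kappa/\gamma$.
3. The remaining range of $u$ splits into at most $CL$ dyadic intervals. By Eqs. (S4) and (S5), each contributes at most $Cx(\kappa/\gamma)L^6L^{-7}$.

The sum is at most $Cx\kappa/\gamma$, which is Eq. (6).

### Limit of passive optics

For a cavity in reflection, $K_+$ is the identity plus convolution with $2\kappa e^{-\kappa t}$, so $M\le3$. A detuning only adds a phase to the kernel, and a time-dependent coupling is removed by using $\int\kappa\,dt$ as the time variable.

To prove Eq. (7), we show that $c$ must depend on the noise, and that this dependence requires excited-state population. We use a martingale and coupling argument of Efron–Stein type [19,20]. We condition on any pump noise throughout and average over it at the end.

Consider two phase histories $\phi$ and $\tilde\phi$ that differ only on an interval $I$, and mark the quantities belonging to the second with a tilde. Differentiating $\langle\chi|\tilde\psi\rangle$ gives

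$$
|\tilde c-c|\le\frac12\int_0^T|\tilde s-s|\,\big(|\chi_e|+|\tilde\psi_e|\big)\,dt .
$$

Since $|\tilde s-s|\le2S\,K_+1_I$, this implies

$$
|\tilde c-c|\le S\int_I(w+\tilde w)\,dt,\qquad w=K_+^{\mathsf T}|\chi_e|,\quad\tilde w=K_+^{\mathsf T}|\tilde\psi_e| . \tag{S6}
$$

The function $w$ depends only on $\phi$, and $\tilde w$ only on $\tilde\phi$. If both histories have the law of the laser phase, Eq. (S1) bounds both $\langle\int w^2dt\rangle$ and $\langle\int\tilde w^2dt\rangle$ by $M^2(1-\eta)/\Gamma$.

A constant shift $\phi\to\phi+\alpha$ multiplies $c$ by $e^{-i\alpha}$, so $\langle c\rangle=0$. Let $t_j=t_0+j\ell$ with $\ell=\pi^2/\gamma$. Let $\mu_j$ be the change in the conditional mean of $c$ when the history of $\phi$ is extended from $t_j$ to $t_{j+1}$. These increments are orthogonal, and the remote past of Brownian motion on a circle is trivial. Therefore

$$
\eta=\sum_j\langle|\mu_j|^2\rangle .
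$$

For each $j$, we construct $\tilde\phi$ as follows. It equals $\phi$ until $t_j$, then diffuses independently until the first time $\zeta_j\ge t_{j+1}$ at which the two meet modulo $2\pi$, and follows $\phi$ from then on. Both paths are Brownian, their joint law is symmetric, and they differ only on $I_j=[t_j,\zeta_j]$.

Given both paths up to $t_{j+1}$, the mean of $c-\tilde c$ is the difference of two copies of $\mu_j$ that are independent given the past before $t_j$. Jensen's inequality, Eq. (S6) and the Cauchy–Schwarz inequality then give

$$
\langle|\mu_j|^2\rangle\le\tfrac12\langle|c-\tilde c|^2\rangle\le S^2\Big\langle|I_j|\int_{I_j}(w^2+\tilde w^2)\,dt\Big\rangle . \tag{S7}
$$

It remains to control $|I_j|$. Condition on the entire path $\phi$ and on $\tilde\phi$ up to $t_{j+1}$. To avoid a meeting, the subsequent increments of $\tilde\phi$ must stay within $\pi$ of a given function. Anderson's inequality [21] states that translating a symmetric convex set cannot increase its centered Gaussian measure. Thus, given $\phi$, the length $|I_j|$ is stochastically bounded by $\Theta=\ell+\mathcal T$, where $\mathcal T$ is the exit time of the Brownian phase from $(-\pi,\pi)$, starting at zero. By symmetry, the same is true given $\tilde\phi$.

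The standard moments $\langle\mathcal T\rangle=\ell$ and $\langle\mathcal T^2\rangle=5\ell^2/3$ give $\langle\Theta^2\rangle=14\ell^2/3$. In the sum of Eq. (S7) over $j$, each of $w(t)^2$ and $\tilde w(t)^2$ carries a weight of at most

$$
\sum_{t_j\le t}\big\langle\Theta\,1_{\Theta\ge t-t_j}\big\rangle .
$$

Averaged over the grid offset $t_0\in[0,\ell]$, this weight equals $\langle\Theta^2\rangle/\ell=14\pi^2/(3\gamma)$. We conclude that

$$
\eta\le\frac{28\pi^2}{3}\,\frac{S^2M^2}{\Gamma\gamma}\,(1-\eta)\le\frac{93M^2}{x}\,(1-\eta),
$$

which is Eq. (7).
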